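# The optimal sample complexity of smooth boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a class can be learned to accuracy $\frac12+\gamma$ from $m$ samples under every smooth distribution. How many samples are needed to learn it to error $\varepsilon$ under the uniform distribution? Blanc, Hayderi, Koch, and Tan (FOCS 2024) proved a lower bound of $\tilde\Omega(m/\gamma^2)$ for constant $\varepsilon$ and $m\ge \mathrm{poly}(1/\gamma)$. We show that the worst-case answer is
$$\Theta\!\left(\frac{m\log(1/\varepsilon)}{\varepsilon\gamma^2}\right).$$
This holds for smoothness $K/\varepsilon$, for each fixed $K>1/2$, with no relation assumed between $m$, $\gamma$ and $\varepsilon$. The threshold $1/2$ cannot be lowered. In particular, the factor $\log(1/\varepsilon)$, which is avoidable in distribution-independent boosting, is necessary in smooth boosting. The lower bound rests on an overlap gap among the clusters of a random Gaussian point set.

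## 1 Introduction

A booster runs a weak learner on reweightings of the data distribution and combines the results into an accurate hypothesis [Sch90, FS97]. It is *smooth* if no reweighting increases the probability of a point by more than a factor $\kappa$ [DW00, Ser03]. The weak learner then only has to handle such distributions. This property is also what makes boosting useful for noise-tolerant and private learning [Ser03, BCS20] and for constructing hardcore sets [KS03].

**The cost of smooth boosting.** To reach error $\varepsilon$ from advantage $\gamma$, the boosters of [Kal07, BHK09] use smoothness $\kappa=O(1/\varepsilon)$ and $O(\log(1/\varepsilon)/\gamma^2)$ rounds. If the weak learner needs $m$ examples, supplying them by rejection sampling costs $O(m/\varepsilon)$ examples per round.

The product of these bounds looks wasteful, since each example is used at most once. Indeed, when the weak learner works under *all* distributions, $O(m/(\varepsilon\gamma))$ examples suffice (Claim A.1). We show that when it works only under smooth distributions, the product cannot be improved.

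## 2 This work

A distribution $\mathcal D$ on a finite set $\mathcal X$ is *$\kappa$-smooth* if $\mathcal D(x)\le\kappa/|\mathcal X|$ for all $x$. Concepts and hypotheses take values in $\{\pm1\}$.

An *$(m,\gamma,\kappa)$-weak learner* for a class $\mathcal C$ receives $m$ independent examples $(x,f(x))$, where $f\in\mathcal C$ and $x$ is drawn from an unknown $\kappa$-smooth $\mathcal D$. It has *failure probability* $p$ if, for all such $f$ and $\mathcal D$, its hypothesis has accuracy at least $\frac12+\gamma$ under $\mathcal D$ with probability at least $1-p$.

### 2.1 First result: Matching bounds for every error

Blanc, Hayderi, Koch, and Tan [BHKT24] constructed a class that has an $(m,\gamma,\kappa)$-weak learner but requires
$$\Omega\!\left(\frac{m}{\kappa^7\gamma^2\log(1/\gamma)}\right) \tag{1}$$
uniform examples to be learned to error $0.01$. Their formal statement needs $m\ge\mathrm{poly}(1/\gamma)$. Our main theorem removes the logarithmic loss and the restriction on $m$, and finds the dependence on $\varepsilon$.

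> **Theorem 1.** For every $K\ge1/2$ there are $c,C>0$ such that, for all $\varepsilon\in(0,0.1]$, $\gamma\in(0,0.49]$ and $m\ge C$, some class $\mathcal C$ has both of the following properties.
>
> 1. **Few samples suffice for weak learning:** $\mathcal C$ has an $(m,\gamma,K/\varepsilon)$-weak learner with failure probability $C/m$.
> 2. **Many samples are needed for strong learning:** every algorithm that learns $\mathcal C$ to error $\varepsilon$ under the uniform distribution, with probability at least $0.01$, uses at least $c\, m\log(1/\varepsilon)/(\varepsilon\gamma^2)$ samples.

The lower bound applies to algorithms that know $\mathcal C$ and have unlimited time. It is matched by a black-box booster.

> **Theorem 2.** Let $K>1/2$, $\varepsilon\in(0,0.1]$ and $\gamma\in(0,1/2]$. Every class that has an $(m,\gamma,K/\varepsilon)$-weak learner with failure probability $1/3$ can be learned to error $\varepsilon$ under the uniform distribution, with probability $0.99$, from $O_K\big(m\log(1/\varepsilon)/(\varepsilon\gamma^2)\big)$ samples.

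Theorem 2 is the bound that existing boosters suggest, and its proof is a variation on theirs. We include it because testing each weak hypothesis on fresh data would exceed the bound when $m\ll1/\gamma^2$.

The two theorems determine the worst-case sample complexity up to a constant factor, for each fixed $K>1/2$ and all $m\ge m_0(K)$. They show that it exceeds the distribution-independent bound by a factor of order $\log(1/\varepsilon)/\gamma$. This factor is unbounded even for weak learners of accuracy $99\%$.

**Remark (The range of smoothness).** If $K<1/2-\gamma$, no finite sample bound exists (Claim A.2), so the constant $1/2$ in Theorem 2 is optimal. We do not treat the window $1/2-\gamma\le K\le1/2$. Nor do we determine the optimal dependence on $K$ as $K\to\infty$: the constant $c$ in Theorem 1 decays rapidly with $K$.

### 2.2 Second result: An explicit class for constant error

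For small $\varepsilon$, the class in Theorem 1 comes from the probabilistic method. For constant $\varepsilon$, majority functions suffice.

> **Theorem 3.** There is an absolute constant $c>0$ such that the following holds for all $\kappa\ge1$, $0<\gamma\le c\kappa^{-6}$ and $m\ge1$. For a suitable odd $d=\Theta(m/(\kappa^4\gamma^2))$, let $\mathcal C$ consist of the functions $\mathrm{sign}\langle w,x\rangle$ on $\{\pm1\}^d$, for $w\in\{\pm1\}^d$, padded with one irrelevant coordinate over a finite alphabet.
>
> 1. **Weak learning:** $\mathcal C$ has a polynomial-time $(m,\gamma,\kappa)$-weak learner with failure probability $O(\kappa^6/m)$.
> 2. **Strong learning:** learning $\mathcal C$ to error $0.1$ under the uniform distribution, with probability at least $0.01$, requires $\Omega(m/(\kappa^4\gamma^2))$ samples.

This improves (1) in its dependence on $\kappa$ as well. For $\gamma>c\kappa^{-6}$, the bound (1) is already implied by the elementary $\Omega(m/\gamma)$ bound in [BHKT24].

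### 2.3 Other related work

Larsen and Ritzert [LR22] showed that distribution-independent boosting takes $\Theta(v/(\varepsilon\gamma^2))$ samples in the worst case, where $v$ is the VC dimension of the weak hypotheses. Da Cunha, Larsen, and Zou [dCLZ26] refined this using the $\gamma$-VC dimension. Their lower bounds do not limit the weak learner's sample size, and their upper bounds have no $\log(1/\varepsilon)$ factor.

The other result of [BHKT24] concerns the loss of circuit size in the hardcore theorem. It was extended by Kumar [Kum25]. We do not consider circuits here.

Our construction uses two ideas from the study of random optimization problems. One is to transfer properties from a planted model to an unplanted one, as in [AC08]. The other is the overlap gap property; see [GJS19] for a related sparse Gaussian model.

## 3 Proof overview for Theorem 3: Constant error

Both of our weak learners start from a *kernel* $A(u,x)\in[-1,1]$, which is the vote that one training point $u$ casts for the label of $x$. For distributions $P$ and $Q$, define
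$$\|A\|_{P,Q}=\sup\Big\{\mathbb E_{u\sim P,\,x\sim Q}[a(u)A(u,x)b(x)] : \mathbb E_P[a^2]\le1,\ \mathbb E_Q[b^2]\le1\Big\}.$$

If one vote has correlation $\beta$ with the target, then $t$ votes should give correlation about $\beta\sqrt t$. In [BHKT24] the votes are summed and then truncated, and the truncation costs a logarithm. We instead use a multilinear function of the votes that is already bounded.

**Lemma 3.1 (From one example to many).** *Let $f:\mathcal X\to\{\pm1\}$, and let $P,\mathcal D$ be distributions on $\mathcal X$. Suppose that*
$$\mathbb E_{u\sim P,\,x\sim\mathcal D}[A(u,x)f(x)]\ge\beta>0,\qquad \|A\|_{P,\mathcal D}\le\sigma,\qquad \sqrt t\,\sigma^2\le\beta/2.$$
*For independent $u_1,\dots,u_t\sim P$, define*
$$H(x)=\frac12\,\mathrm{Im}\prod_{j=1}^t\Big(1+\frac{\mathrm i\,A(u_j,x)}{\sqrt t}\Big).$$
*Then $|H|\le1$. Moreover, $\mathbb E_{\mathcal D}[fH]\ge\beta\sqrt t/8$ except with probability at most $64\sigma^2/(t\beta^2)$.*

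For majorities we take $A(u,x)=f(u)\sin(\langle u,x\rangle/\sqrt d)$, a bounded version of the averaging rule for halfspaces used in [Ser03]. Fourier analysis shows that $\beta$ and $\sigma$ both have order $1/\sqrt d$ for constant $\kappa$. So $m$ examples give advantage of order $\sqrt{m/d}$, while strong learning needs $\Omega(d)$ examples.

## 4 Proof overview for Theorem 1: Small error

### 4.1 Sparse concepts that one example can recognize

Our concepts are indicators of $k$-subsets of a domain of size $kq$, where $q\approx1/\varepsilon$. Write $L=\ln q$. A uniform example carries $O(L/q)$ bits of information. Hence $e^{\Omega(kL)}$ well-separated concepts require $\Omega(kq)$ examples.

To allow $k\approx mL/\gamma^2$, we need a single positive example to give advantage of order $\sqrt{L/k}$. It must do so even when the positives are reweighted and the negatives are chosen adversarially. This is our main lemma.

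**Lemma 4.1 (Many recognizable sets).** *For every integer $R\ge2$ there are $c_1,C_1>0$ with the following property. Let $q\ge C_1$ be an integer, let $L=\ln q$, let $k\ge C_1L$ be a multiple of $R$, and let $|\mathcal X|=kq$. Call a distribution on $\mathcal X$ flat if all its probabilities are at most $R/k$. There are a kernel $A\in[-1,1]^{\mathcal X\times\mathcal X}$ and a family $\mathcal W$ of $k$-subsets of $\mathcal X$ such that:*

1. *$|\mathcal W|\ge e^{c_1kL}$, and distinct members of $\mathcal W$ share fewer than $k/2$ points.*
2. *Let $W\in\mathcal W$, and let $P,Q$ be flat with $P$ supported in $W$. Then $\mathbb E_{u\sim P,\,x\sim Q}[A(u,x)]$ is at least $c_1\sqrt{L/k}$ if $Q$ is supported in $W$. It is at most $-c_1\sqrt{L/k}$ if $Q$ is supported outside $W$.*
3. *For all flat $P,Q$ with $P$ supported in a member of $\mathcal W$, we have $\|A\|_{P,Q}\le C_1\sqrt{L/k}$.*

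### 4.2 Clusters of Gaussian points

Attach a standard Gaussian vector in $\mathbb R^d$ to each point of $\mathcal X$. Informally, a cluster is a set of $k$ points that look as if they were shifted by a common vector of length $s$. The kernel is a bounded function of inner products. There are two competing requirements on $s$, both expressed through $\alpha=ks^2/d$.

*There should be many clusters.* There are about $e^{kL}$ candidate sets. The probability that a given set looks shifted in some direction is about
$$\exp\Big(-\frac{ks^2}2\Big(1-\frac{\ln(1+\alpha)}\alpha\Big)\Big).$$
So $s^2/2$ may be as large as about $(1+\ln(1+\alpha)/\alpha)L$.

*Outside points should not imitate a cluster.* A $1/R$ fraction of a cluster determines its direction up to squared error about $R/\alpha$. Once $s^2/2$ exceeds $(1+R/\alpha)L$, far fewer than $k$ outside points reach the cluster's level in the estimated direction.

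The two requirements are compatible when $\ln(1+\alpha)\gg R$. The second also forces any two clusters to be either nearly equal or far apart, which provides the separation in Lemma 4.1.

## 5 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. The submatrix of $B$ with rows $S$ and columns $T$ is $B_{S\times T}$. We set $\mathrm{sign}(0)=1$.

**Standard concentration inequalities.** Besides the Chernoff and Hoeffding bounds, we use the following facts; see [BLM13, Ver18].

**Fact 5.1 (Efron–Stein).** The variance of a function of independent variables is at most the sum, over $j$, of its expected conditional variance given all variables but the $j$th.

**Fact 5.2 (Gaussian concentration).** If $F$ is $\Lambda$-Lipschitz and $g$ is a standard Gaussian vector, then $\mathbb E\,e^{t(F(g)-\mathbb EF(g))}\le e^{t^2\Lambda^2/2}$ for all real $t$. A $k\times d$ standard Gaussian matrix $G$ satisfies $\mathbb E\|G\|\le\sqrt d+\sqrt k$ and $\Pr[\|G\|>\sqrt d+\sqrt k+t]\le e^{-t^2/2}$ for $t\ge0$.

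**Fact 5.3 (Independent columns).** Let $Y$ have at most $k$ rows and at most $k$ columns. Suppose its columns $Y_v$ are independent and satisfy $\mathbb E\,e^{\langle a,Y_v\rangle}\le e^{\Lambda^2\|a\|^2/2}$ for all $a$. Then $\Pr[\|Y\|>2\Lambda t]\le9^{2k}e^{-t^2/2}$ for $t\ge0$, and hence $\mathbb E\|Y\|=O(\Lambda\sqrt k)$.

Fact 5.3 is a union bound for $a^\top Ya'$ over $1/4$-nets of the two unit spheres.

**Two learning lemmas.** The first turns real-valued hypotheses into Boolean ones. Random thresholds serve the same purpose in [BHKT24]. We use many thresholds at once, so that no validation sample is needed.

**Lemma 5.4 (Rounding).** *Suppose that, for every $f\in\mathcal C$ and $\kappa$-smooth $\mathcal D$, an $m$-sample learner outputs $H:\mathcal X\to[-1,1]$ with $\mathbb E_{\mathcal D}[fH]\ge3\gamma$, except with probability $p$. Let $J=\lceil\kappa m/\gamma^2\rceil$, and regard $\mathcal C$ as a class on $\mathcal X\times[J]$ that ignores the second coordinate. This padded class has an $(m,\gamma,\kappa)$-weak learner with failure probability $p+1/m$.*

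*Proof.* Both marginals of a $\kappa$-smooth $\mathcal D$ on $\mathcal X\times[J]$ are $\kappa$-smooth. Learn $H$ from the first marginal. Output $h(x,j)=\mathrm{sign}(H(x)-\tau_j)$, where the $\tau_j$ are independent and uniform in $[-1,1]$.

Given $H$, the correlation $\mathbb E_{\mathcal D}[fh]$ has mean $\mathbb E_{\mathcal D}[fH]$. It is a sum of $J$ independent terms, the $j$th of absolute value at most $\mathcal D(\mathcal X\times\{j\})\le\kappa/J$. These masses sum to $1$, so the variance is at most $\kappa/J\le\gamma^2/m$. By Chebyshev's inequality, the correlation falls more than $\gamma$ below its mean with probability at most $1/m$. Finally, correlation $2\gamma$ means accuracy $\frac12+\gamma$. ∎

**Lemma 5.5 (Packing).** *Suppose $\mathcal C$ contains $N\ge e^{200}$ concepts, each positive on a fraction $p$ of the domain, any two of which disagree on more than a $2\varepsilon$ fraction. Then learning $\mathcal C$ to error $\varepsilon$ with probability $0.01$ requires at least $\ln N/(200\,p\ln(e/p))$ uniform examples.*

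*Proof.* Choose the target uniformly among the $N$ concepts. A hypothesis of error at most $\varepsilon$ identifies it. The $n$ unlabeled points are independent of the target, and each label has entropy at most $p\ln(e/p)$. Fano's inequality therefore gives $0.01\ln N-\ln2\le np\ln(e/p)$. ∎

Padding preserves the hypotheses of Lemma 5.5.

## 6 From one example to many: Proof of Lemma 3.1

A product of at most $t$ factors $1+\mathrm iy_j/\sqrt t$ with $y_j\in[-1,1]$ has modulus at most $(1+1/t)^{t/2}<2$. In particular, $|H|\le1$. Let $\Gamma=\mathbb E_{\mathcal D}[fH]$.

**The mean.** Put $\mu(x)=\mathbb E_{u\sim P}A(u,x)$. Taking $a\equiv1$ in the definition of $\|A\|_{P,\mathcal D}$ gives $\mathbb E_{\mathcal D}[\mu^2]\le\sigma^2$. By independence,
$$\mathbb EH(x)=\Psi(\mu(x)),\qquad\text{where }\Psi(y)=\tfrac12\,\mathrm{Im}(1+\mathrm iy/\sqrt t)^t.$$
We have $\Psi(0)=0$, $\Psi'(0)=\sqrt t/2$, and $|\Psi''|\le t$ on $[-1,1]$. Therefore
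$$\mathbb E\Gamma\ge\frac{\sqrt t}2\beta-\frac t2\sigma^2\ge\frac{\beta\sqrt t}4.$$

**The variance.** Fix all examples but $u_j$. Then $\Gamma$ equals a constant plus $\mathbb E_{x\sim\mathcal D}[A(u_j,x)b(x)]$, where
$$b(x)=\frac{f(x)}{2\sqrt t}\,\mathrm{Re}\prod_{l\ne j}\Big(1+\frac{\mathrm iA(u_l,x)}{\sqrt t}\Big).$$
Since $|b|\le1/\sqrt t$, the conditional variance is at most $\sigma^2/t$. Fact 5.1 gives $\mathrm{Var}\,\Gamma\le\sigma^2$, and Chebyshev's inequality finishes the proof. ∎

## 7 Proof of Theorem 3

Let $d$ be the largest odd integer at most $m/(4800\kappa^2\gamma)^2$. If $c$ is small enough, then $d\ge(400\kappa^4)^2m$ and $d$ exceeds any required absolute constant. Write $f_w(x)=\mathrm{sign}\langle w,x\rangle$.

### 7.1 The lower bound

For fixed $w$, Hoeffding's inequality shows that at most a $2e^{-d/8}$ fraction of all $w'$ have $|\langle w,w'\rangle|>d/2$. Greedy selection therefore gives at least $\frac12e^{d/8}$ vectors whose pairwise Hamming distances lie in $[d/4,3d/4]$.

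Take two of them. Let $Y$ be the sum of $w_ix_i$ over the coordinates where they agree, and let $Z$ be the sum over the rest. The two concepts disagree exactly when $|Z|>|Y|$. The variables $Y,Z$ are independent, and $\mathrm{Var}\,Z\ge\frac13\mathrm{Var}\,Y$. Applying the Berry–Esseen theorem to each gives
$$\Pr[|Z|>|Y|]\ge\tfrac2\pi\arctan\tfrac1{\sqrt3}-O(d^{-1/2})>0.2.$$
Lemma 5.5, with $p=1/2$, gives a lower bound of $\Omega(d)$.

### 7.2 The weak learner

Fix $f=f_w$ and a $\kappa$-smooth $\mathcal D$. Let $A(u,x)=f(u)\sin(\langle u,x\rangle/\sqrt d)$. The learner can evaluate this whenever $u$ is a training point.

Write $\chi_S(x)=\prod_{i\in S}x_i$. Expanding $e^{\mathrm i\langle u,x\rangle/\sqrt d}$ as a product over coordinates gives
$$\sin\frac{\langle u,x\rangle}{\sqrt d}=\sum_{S\subseteq[d]}\ell_{|S|}\chi_S(u)\chi_S(x),\qquad \ell_j=\mathrm{Im}(\mathrm i^j)\,\sin^j\!\big(d^{-1/2}\big)\cos^{d-j}\!\big(d^{-1/2}\big).$$
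Thus $\ell_j=0$ for even $j$, and $|\ell_j|\le d^{-j/2}$ for all $j$. Also $\ell_1\ge0.8\,d^{-1/2}(1-\frac1{2d})^{d-1}\ge0.4\,d^{-1/2}$.

Let $\varphi=2^d\mathcal D\le\kappa$ be the density of $\mathcal D$. Every function $a$ satisfies $\mathbb E_{\rm unif}[(a\varphi)^2]\le\kappa\,\mathbb E_{\mathcal D}[a^2]$. Parseval's identity and Cauchy–Schwarz then give
$$\|A\|_{\mathcal D,\mathcal D}\le\sigma:=\kappa/\sqrt d.$$

For the correlation we use anticoncentration, as in [BHKT24]. Under the uniform distribution, $\langle w,x\rangle$ is odd and takes each value with probability at most $1/\sqrt d$. So $\Pr[|\langle w,x\rangle|\le r]\le2r/\sqrt d$ for all $r\ge0$. Taking $r=\sqrt d/(4\kappa)$ and using smoothness gives $\mathbb E_{\mathcal D}|\langle w,x\rangle|\ge\sqrt d/(8\kappa)$.

Let $g=f\varphi$, with Fourier coefficients $\hat g(S)=\mathbb E_{\mathcal D}[f\chi_S]$. By Cauchy–Schwarz,
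$$\sum_i\hat g(\{i\})^2\ge\frac1d\Big(\sum_iw_i\hat g(\{i\})\Big)^2=\frac1d\big(\mathbb E_{\mathcal D}|\langle w,x\rangle|\big)^2\ge\frac1{64\kappa^2}.$$
Since $\sum_S\hat g(S)^2\le\kappa$ and $d\ge800\kappa^3$,
$$\mathbb E_{u,x\sim\mathcal D}[A(u,x)f(x)]=\sum_S\ell_{|S|}\hat g(S)^2\ge\frac1{160\kappa^2\sqrt d}-\frac\kappa{d^{3/2}}\ge\beta:=\frac1{200\kappa^2\sqrt d}.$$

Our choice of $d$ gives $\sqrt m\,\sigma^2\le\beta/2$ and $\beta\sqrt m/8\ge3\gamma$. Apply Lemma 3.1 with $t=m$ and $P=\mathcal D$, and then Lemma 5.4. The resulting learner has failure probability $O(\kappa^6/m)$ and runs in time $\mathrm{poly}(m,\kappa,1/\gamma)$. ∎

## 8 Many recognizable sets: Proof of Lemma 4.1

### 8.1 Parameters and good sets

Define the following constants, which depend only on $R$:
$$\alpha=e^{20R}-1,\qquad\lambda=\frac{\ln(1+\alpha)}\alpha,\qquad\eta=\frac\lambda8.$$
Then $R/\alpha=\lambda/20$, $\lambda<10^{-3}$ and $\eta<1/R$.

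In this section, implied constants may depend on $R$. The notation $o(1)$ refers to $q\to\infty$, uniformly over $k\ge3\alpha L$. Set
$$d=\Big\lceil\frac{(2+\lambda)kL}\alpha\Big\rceil,\qquad s^2=\frac{\alpha d}k,\qquad b=\frac{\lambda s^2}{\sqrt d}=\lambda s\sqrt{\frac\alpha k}.$$
For large $q$ we have
$$s^2=(2+\lambda+o(1))L,\qquad k=o(d),\qquad b=\Theta(\sqrt{L/k}),\qquad b\le\lambda.$$

Given vectors $z=(z_x)_{x\in\mathcal X}$ in $\mathbb R^d$, define
$$B(u,v)=\sin\big(\lambda\langle z_u,z_v\rangle/\sqrt d\big)\quad(u\ne v),\qquad B(u,u)=0.$$
Let $\mathrm{avg}(S,T)$ be the average entry of $B_{S\times T}$.

We use two kinds of distribution on $z$. Under the *null* distribution $\mathbb P_0$, the $z_x$ are independent standard Gaussian vectors. For a $k$-set $W$, the *planted* distribution $\mathbb P_W$ is the law of
$$z_x=g_x+\mathbf 1[x\in W]\,\xi,$$
where the $g_x\sim N(0,I_d)$ and $\xi\sim N(0,\frac\alpha kI_d)$ are independent. Note that $\mathbb E\|\xi\|^2=s^2$.

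**Definition 8.1 (Good sets).** Let $C_2=C_2(R)$ be a sufficiently large constant. A $k$-set $W$ is *good* for $z$ if the following hold.

- **(G1)** $\ln\frac{d\mathbb P_W}{d\mathbb P_0}(z)\le(1-\lambda/2)kL$.
- **(G2)** $\mathrm{avg}(S,T)\ge(1-\lambda/16)b$ for all $S,T\subseteq W$ with $|S|\ge k/R$ and $|T|\ge\eta k$.
- **(G3)** $\mathrm{avg}(S,T)\le(1-\lambda/8)b$ for all $S\subseteq W$ and $T\subseteq\mathcal X\setminus W$ with $|S|\ge k/R$ and $|T|\ge\eta k$.
- **(G4)** $\|B_{W\times T}\|\le C_2\sqrt{kL}$ for all $T\subseteq\mathcal X$ with $|T|\le k$.

### 8.2 The planted set is good

**Claim 8.2.** *Under $\mathbb P_W$, the set $W$ is good with probability $1-o(1)$.*

*Proof.* Let $G$ and $Z=G+\mathbf 1\xi^\top$ be the $k\times d$ matrices with rows $g_u$ and $z_u$, for $u\in W$. By Fact 5.2,
$$\mathbb E\|Z\|\le\sqrt d+\sqrt k+s\sqrt k=O(\sqrt d).$$
Given $\xi$, the vector $G\xi$ has law $N(0,\|\xi\|^2I_k)$. So Chebyshev's inequality and Fact 5.2 show that, with probability $1-o(1)$,
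$$\|\xi\|^2\le(1+o(1))s^2,\qquad\|G\xi\|\le2s\sqrt k,\qquad\|G\|\le\sqrt d+2\sqrt k.\tag{2}$$
On this event, $\|Z\|=O(\sqrt d)$.

For $a\in\mathbb R^W$, define the odd function
$$F_a(y)=\sum_{u\in W}a_u\sin\big(\lambda\langle z_u,y\rangle/\sqrt d\big).$$
Its gradient has the form
$$\nabla F_a(y)=\frac\lambda{\sqrt d}Z^\top a',\qquad\text{where }|a'_u|\le|a_u|\text{ for all }u.\tag{3}$$
In particular, $F_a$ is $(\|Z\|\,\|a\|/\sqrt d)$-Lipschitz. We now check the four conditions.

**Condition (G1).** Each of the $d$ columns of $Z$ has law $N(0,I_k+\frac\alpha k\mathbf{11}^\top)$, and the columns are independent. With $\bar z=k^{-1/2}\sum_{u\in W}z_u$, it follows that
$$\ln\frac{d\mathbb P_W}{d\mathbb P_0}=\frac{\alpha\|\bar z\|^2}{2(1+\alpha)}-\frac d2\ln(1+\alpha).$$
Under $\mathbb P_W$ we have $\bar z\sim N(0,(1+\alpha)I_d)$. Hence, with probability $1-o(1)$, the right side equals
$$\frac{\alpha d}2\big(1-\lambda+o(1)\big)=\big((1+\lambda/2)(1-\lambda)+o(1)\big)kL\le(1-\lambda/2)kL.$$

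**Condition (G2).** Let $b'=e^{-\lambda^2/2}\sin b$. Since $b\le\lambda$, we have $(1-\lambda^2)b\le b'\le b$. Let
$$M=B_{W\times W}-b'(\mathbf{11}^\top-I).$$
We first show that $\mathbb E\|M\|=O(\sqrt k)$, by a standard decoupling argument.

The diagonal of $M$ is zero. So $M$ is four times the average, over all $S\subseteq W$, of the matrices $M_{S\times(W\setminus S)}$ extended by zeros. It suffices to bound the expected norm of each of these.

Fix $S$, and condition on $\xi$ and $(z_u)_{u\in S}$. The columns of $B_{S\times(W\setminus S)}$ are now independent. Their common mean vector $r$ has entries
$$r_u=e^{-\lambda^2\|z_u\|^2/(2d)}\sin\big(\lambda\langle z_u,\xi\rangle/\sqrt d\big).$$
Let $Z_S$ consist of the rows of $Z$ indexed by $S$. By (3) and Fact 5.2, the centered columns satisfy the hypothesis of Fact 5.3 with $\Lambda=\|Z_S\|/\sqrt d$. Since $\mathbb E\Lambda=O(1)$, we get
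$$\mathbb E\|B_{S\times(W\setminus S)}-r\mathbf 1^\top\|=O(\sqrt k).$$

Next,
$$|r_u-b'|\le\frac{\big|\langle g_u,\xi\rangle+\|\xi\|^2-s^2\big|}{\sqrt d}+\Big|\frac{\|z_u\|^2}d-1\Big|.$$
The first term has second moment $(s^2+2s^4/d)/d=O(1/k)$. Since $z_u\sim N(0,(1+\alpha/k)I_d)$, the second has second moment $(\alpha/k)^2+2(1+\alpha/k)^2/d=O(1/k)$. Thus $\mathbb E\|r-b'\mathbf 1\|^2=O(1)$, and so $\mathbb E\|(r-b'\mathbf 1)\mathbf 1^\top\|=O(\sqrt k)$. This proves $\mathbb E\|M\|=O(\sqrt k)$.

Because $bk=\Theta(\sqrt{kL})$, Markov's inequality shows that with probability $1-o(1)$,
$$\|B_{W\times W}-b'\mathbf{11}^\top\|\le\sqrt k\,L^{1/4}=o(bk).\tag{4}$$
On this event, all $S,T$ as in (G2) satisfy
$$\mathrm{avg}(S,T)\ge b'-\frac{o(bk)}{\sqrt{|S||T|}}\ge(1-\lambda^2-o(1))b\ge(1-\lambda/16)b.$$

**Condition (G3).** Condition on $G$ and $\xi$ satisfying (2). The vectors $z_v$ for $v\notin W$ remain independent standard Gaussians.

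Fix $S\subseteq W$ with $|S|\ge k/R$, and put $a=\mathbf 1_S/|S|$. Every $a'$ in (3) has $|\sum_ua'_u|\le1$ and $\|a'\|^2\le R/k$. Using (2), $s\to\infty$ and $d/k=s^2/\alpha$, we get
$$\|Z^\top a'\|^2\le\|\xi\|^2+2\sqrt{\frac Rk}\,\|G\xi\|+\frac Rk\|G\|^2\le\Big(1+\frac R\alpha+o(1)\Big)s^2.$$
So $F_a$ is $\Lambda$-Lipschitz with $\Lambda^2=(1+\lambda/20+o(1))\,b^2/s^2$. Being odd, it has Gaussian mean zero.

For $T\subseteq\mathcal X\setminus W$ of size $n$, we have $\mathrm{avg}(S,T)=\frac1n\sum_{v\in T}F_a(z_v)$. Fact 5.2 gives
$$\Pr\big[\mathrm{avg}(S,T)>(1-\lambda/8)b\big]\le\exp\Big(-n\,\frac{(1-\lambda/8)^2s^2}{2(1+\lambda/20+o(1))}\Big)\le e^{-(1+\lambda/6)nL}.$$
The last step uses
$$\frac{(1-\lambda/4)(1+\lambda/2)}{1+\lambda/20}>1+\lambda/6,$$
which holds for $\lambda<10^{-3}$.

For $n\ge\eta k$, the number of pairs $(S,T)$ with $|T|=n$ is at most $2^k(ekq/n)^n\le e^{n(L+O(1))}$. So (G3) fails with probability at most
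$$\sum_{n\ge\eta k}e^{-n(\lambda L/6-O(1))}=o(1).$$

**Condition (G4).** Keep the same conditioning. For $T\subseteq\mathcal X\setminus W$ of size $k$, the columns of $B_{W\times T}$ are independent and centered. By (3) and Fact 5.2, Fact 5.3 applies with $\Lambda=O(1)$.

Take $t=2\sqrt{kL}$ in that fact and a union bound over at most $(eq)^k$ sets $T$. With probability $1-o(1)$, all these matrices have norm $O(\sqrt{kL})$, and hence so do their submatrices. By (4), also $\|B_{W\times W}\|=O(bk)=O(\sqrt{kL})$. Splitting a general $T$ into $T\cap W$ and $T\setminus W$ gives (G4). ∎

### 8.3 Many good sets are far apart

For large $q$, Claim 8.2 and (G1) imply
$$\mathbb P_0[W\text{ is good}]\ge e^{-(1-\lambda/2)kL}\,\mathbb P_W[W\text{ is good}]\ge\tfrac12e^{-(1-\lambda/2)kL}.$$
There are $\binom{kq}k\ge e^{kL}$ choices of $W$. Hence some $z$ has at least $\frac12e^{\lambda kL/2}$ good sets. Fix such a $z$.

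**Claim 8.3 (Overlap gap).** *If $W$ and $W'$ are good and $|W\cap W'|\ge k/2$, then $|W'\setminus W|<\eta k$.*

*Proof.* Otherwise, take $S=W\cap W'$ and $T=W'\setminus W$. Condition (G2) for $W'$ then contradicts (G3) for $W$. ∎

Consequently, the number of good sets that meet a given good set in at least $k/2$ points is at most
$$2^k\sum_{j\le\eta k}\binom{kq}j\le2^k(eq/\eta)^{\eta k}\le e^{\lambda kL/8+2k}.$$
For large $q$, greedy selection gives a family $\mathcal W$ of at least $e^{\lambda kL/4}$ good sets with pairwise intersections smaller than $k/2$. This is item 1 of Lemma 4.1.

### 8.4 The kernel

Define
$$A(u,v)=\tfrac12\Big(B(u,v)-\big(1-\tfrac{3\lambda}{32}\big)b\Big)\in[-1,1].$$
Since $k/R$ is an integer, a flat distribution is a convex combination of uniform distributions on $(k/R)$-subsets of its support. Also $k/R\ge\eta k$. So (G2) and (G3) give item 2, with margin $\lambda b/64=\Omega(\sqrt{L/k})$.

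For item 3, let $P,Q$ be flat with $P$ supported in $W\in\mathcal W$. For any nonnegative numbers $y_x$, the sum $\sum_xQ(x)y_x$ is at most $R/k$ times the sum of the $k$ largest $y_x$. Therefore
$$\|A\|_{P,Q}^2\le\frac Rk\sup_{\|a\|=1}\sum_xQ(x)\Big(\sum_{u\in W}a_uA(u,x)\Big)^2\le\frac{R^2}{k^2}\max_{|T|=k}\|A_{W\times T}\|^2.$$
By (G4), $\|A_{W\times T}\|\le C_2\sqrt{kL}+bk=O(\sqrt{kL})$. This gives item 3 and completes the proof of Lemma 4.1. ∎

## 9 Proof of Theorem 2

We prove a version for an arbitrary base distribution, which is also needed in Section 10. A distribution $\mathcal D$ is *$\kappa$-smooth relative to $\nu$* if $\mathcal D\le\kappa\nu$ pointwise.

**Theorem 9.1 (General form of Theorem 2).** *For every $K>1/2$ there is a constant $C$ with the following property. Let $\varepsilon\in(0,0.1]$, $\gamma\in(0,1/2]$ and $m\ge1$, and let $T\ge C\ln(1/\varepsilon)/\gamma^2$ be an integer. Suppose an $m$-sample learner attains accuracy $\frac12+\gamma$ for the target $f$, with failure probability $p\le1/3$, under every distribution that is $(K/\varepsilon)$-smooth relative to $\nu$.*

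*Then a booster that knows neither $f$ nor $\nu$ attains error at most $\varepsilon$ under $\nu$ from at most $CTm/\varepsilon$ examples. Its failure probability is at most*
$$\min\{e^{-T/8},\ T(p+e^{-2m})\}+e^{-Tm}.$$

The weights below are those of MadaBoost [DW00], with an offset that plays the role of the projection step in [Kal07, BHK09]. The final random threshold follows Holenstein [Hol05]. Rather than test each decision, the booster tries all sequences of decisions and validates once. Its running time is therefore exponential in $T$.

*Proof.* We may assume $K\le1$. Put
$$\rho=\varepsilon/K,\qquad\zeta=(2K-1)/4,\qquad\rho'=(1+2\zeta)\rho.$$

**The booster.** A *state* consists of a function $F:\mathcal X\to\mathbb R$ and a number $\theta$. Initially $F=0$ and $\theta=\ln\rho$. A state gives the example $(x,f(x))$ the weight
$$w(x)=\min\{1,e^{\theta-f(x)F(x)}\}.$$
Each of the $T$ rounds has fresh random coins and a fresh batch of $\lceil16m/\rho\rceil$ examples. There are three possible moves in a round.

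- *Skip:* do nothing.
- *Raise:* increase $\theta$ by $\zeta$.
- *Add:* keep each example of the batch with probability equal to its weight. If at least $m$ are kept, run the weak learner on the first $m$ to get $h$, and replace $F$ by $F+\gamma h$.

The booster executes all $3^T$ sequences of moves on the same batches and coins. For each final $F$, it lists all functions $\mathrm{sign}(F-\tau)$ with $\tau\in\mathbb R$. There are at most $2T+2$ of these for each $F$. It returns the listed function with the fewest mistakes on a fresh validation sample.

**One sequence succeeds.** Expectations below are over $x\sim\nu$. Consider the following rule. If $\mathbb Ew<\rho$, raise. Otherwise, add if doing so produces an $h$ with $\mathbb E[wfh]\ge2\gamma\,\mathbb Ew$. In all other cases, skip.

When $\mathbb Ew\ge\rho$, the kept examples follow the distribution $w\nu/\mathbb Ew$, which is $(K/\varepsilon)$-smooth relative to $\nu$. By a Chernoff bound, fewer than $m$ are kept with probability at most $e^{-2m}$. So, given the past, a round is skipped with probability at most $p+e^{-2m}<1/2$. It follows that at least $T/4$ rounds are not skipped, except with probability $\min\{e^{-T/8},T(p+e^{-2m})\}$. Assume this event.

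Let $\phi(u)=e^{-u}$ for $u\ge0$ and $\phi(u)=1-u$ for $u<0$. Put $\omega(u)=-\phi'(u)=\min\{1,e^{-u}\}$. We have $\phi''\le\omega$ almost everywhere, and $\omega(u+v)\le e^{|v|}\omega(u)$. Hence
$$\phi(u+v)\le\phi(u)-v\,\omega(u)+v^2\omega(u)\qquad\text{for }|v|\le1/2.\tag{5}$$

Define the potential
$$\Phi=\mathbb E\,\phi(fF-\theta)-\rho'\theta.$$
Initially $\Phi=\rho+\rho'\ln(1/\rho)\le\rho(1+2\ln(1/\varepsilon))$. By (5), an add under our rule changes $\Phi$ by at most $-\gamma^2\mathbb Ew\le-\gamma^2\rho$. A raise changes it by at most $(\zeta+\zeta^2)\rho-\zeta\rho'=-\zeta^2\rho$. For $C$ large enough, the final state therefore has $\Phi\le0$.

Since $\phi>0$, this forces $\theta>0$. Since $\phi(u)\ge\max\{-u,0\}$, it also gives
$$\mathbb E\max\{1-fF/\theta,\,0\}\le\rho'.$$
For $\tau$ uniform in $[-\theta,\theta]$, the function $\mathrm{sign}(F-\tau)$ errs at $x$ with probability at most $\frac12\max\{1-f(x)F(x)/\theta,0\}$. So some listed function has error at most
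$$\varepsilon'=\frac{\rho'}2=\frac{2K+1}{4K}\,\varepsilon<\varepsilon.$$

**Validation.** Use $n$ validation examples. By multiplicative Chernoff bounds, this function has empirical error below $(\varepsilon+\varepsilon')/2$, except with probability $e^{-\Omega_K(\varepsilon n)}$. Any fixed function of error greater than $\varepsilon$ has empirical error above that level, with the same bound on the exceptional probability. The list has at most $3^T(2T+2)$ members. So some $n=O_K(Tm/\varepsilon)$ makes the total failure probability of this step at most $e^{-Tm}$. ∎

Theorem 2 follows by taking $\nu$ uniform and $T=\Theta_K(\log(1/\varepsilon)/\gamma^2)$.

## 10 Proof of Theorem 1

Implied constants in this section depend only on $K$. Let $R=\lceil20K\rceil$, and take $c_1,C_1$ from Lemma 4.1. Choose $\varepsilon_0\le1/12$ with $1/(4\varepsilon_0)\ge C_1$. We first treat $\gamma\le\gamma_0$, for a sufficiently small constant $\gamma_0=\gamma_0(K)$.

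### 10.1 Small advantage

If $\varepsilon>\varepsilon_0$, then $K/\varepsilon$ and $\log(1/\varepsilon)/\varepsilon$ are both $O(1)$, and Theorem 3 gives the result.

Suppose now that $\varepsilon\le\varepsilon_0$. Set
$$q=\Big\lfloor\frac1{3\varepsilon}\Big\rfloor\ge\frac1{4\varepsilon},\qquad L=\ln q,\qquad t=\lfloor m/4\rfloor.$$
Let $k$ be the largest multiple of $R$ that is at most $c_1^2tL/(24\gamma)^2$. For $m\ge4$ and $\gamma_0$ small, we have $k=\Theta(mL/\gamma^2)$, $k\ge C_1L$ and $c_1kL\ge200$.

Take $A$ and $\mathcal W$ from Lemma 4.1. For $W\in\mathcal W$, let $f_W$ equal $1$ on $W$ and $-1$ elsewhere. The class $\mathcal C$ consists of these functions, padded as in Lemma 5.4.

**The lower bound.** Each concept is positive on a $1/q$ fraction of the domain. Distinct concepts disagree on a fraction greater than $1/q\ge3\varepsilon$. By Lemma 5.5, the number of samples needed is at least
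$$\frac{c_1kL\,q}{200(L+1)}=\Omega(kq)=\Omega\Big(\frac{m\log(1/\varepsilon)}{\varepsilon\gamma^2}\Big).$$

**The weak learner.** Let $\hat\pi$ be the fraction of positive labels among the $m$ examples. If $\hat\pi<0.3$, output $H\equiv-1$. If $\hat\pi>0.7$, output $H\equiv1$. Otherwise there are at least $t$ positive examples, and we output the function $H$ of Lemma 3.1 built from the first $t$ of them.

Fix a target $f_W$ and a $(K/\varepsilon)$-smooth $\mathcal D$ on $\mathcal X$, and put $\pi=\mathcal D(W)$. By Hoeffding's inequality, $|\hat\pi-\pi|\le0.1$ except with probability $2e^{-m/50}$. Condition on a label sequence for which this holds. In the first two cases, $H$ has correlation at least $0.2\ge3\gamma$ with the target.

In the third case, $\pi\in[0.2,0.8]$. Smoothness gives
$$\mathcal D(x)\le\frac K{\varepsilon kq}\le\frac{4K}k.$$
Hence $\mathcal D$ is flat, and so are its conditional distributions $P$ on $W$ and $Q$ on $\mathcal X\setminus W$. Given the labels, the positive examples are independent draws from $P$. Since $\mathcal D=\pi P+(1-\pi)Q$, Lemma 4.1 gives
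$$\mathbb E_{u\sim P,\,x\sim\mathcal D}[A(u,x)f_W(x)]\ge\beta:=c_1\sqrt{L/k},\qquad\|A\|_{P,\mathcal D}\le\sigma:=C_1\sqrt{L/k}.$$

By the choice of $k$, we have $\beta\sqrt t/8\ge3\gamma$. Also $\sqrt t\,\sigma^2/\beta=O(\gamma)$, which is at most $1/2$ for $\gamma_0$ small. Lemma 3.1 now shows that $\mathbb E_{\mathcal D}[f_WH]\ge3\gamma$, except with probability $64C_1^2/(c_1^2t)=O(1/m)$. Lemma 5.4 turns this into the required weak learner.

### 10.2 Large advantage

We have proved the theorem for $\gamma\le\gamma_0(K)$, for every $K$. Let $\gamma_1=\min\{\gamma_0(K),\gamma_0(100K)\}$, and suppose $\gamma_1<\gamma\le0.49$.

Take the class from Section 10.1 with smoothness $100K/\varepsilon$, advantage $\gamma_1$ and sample size $m_1=\lfloor m/C_3\rfloor$, where $C_3$ is a large constant. Learning it to error $\varepsilon$ requires $\Omega(m\log(1/\varepsilon)/\varepsilon)$ samples. This is the required bound, because $\gamma=\Omega(1)$.

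Let $\mathcal D$ be $(K/\varepsilon)$-smooth. Every distribution that is $100$-smooth relative to $\mathcal D$ is $(100K/\varepsilon)$-smooth. For $m$ large enough, the weak learner of our class has failure probability $O(1/m_1)\le1/3$ on all of these.

Apply Theorem 9.1 with base distribution $\mathcal D$, target error $0.01$, relative smoothness $100$ and $T=O(1/\gamma_1^2)=O(1)$. This gives accuracy $0.99\ge\frac12+\gamma$, with failure probability $O(1/m)$. It uses $O(m_1)$ examples, with an implied constant independent of $C_3$. For $C_3$ large enough, this is at most $m$. ∎

## Appendix A: The two extremes of smoothness

The first claim is the VC argument of [BHKT24], stated for general $\varepsilon$.

**Claim A.1 (Weak learning under all distributions).** *Suppose $\mathcal C$ can be learned to accuracy $\frac12+\gamma$ from $m$ samples under every distribution, with failure probability $1/3$. Then $O(m/(\varepsilon\gamma))$ samples suffice to learn it to error $\varepsilon$ with probability $0.99$.*

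*Proof.* Let $v\ge1$ be the VC dimension of $\mathcal C$; the case $v=0$ is trivial. Take the uniform distribution on a shattered set of size $v$, with uniformly random labels. The sampled points contribute at most $m/v$ to the learner's correlation. The contribution of the other points is symmetric about zero. So the correlation exceeds $m/v$ with probability at most $1/2$, which forces $v\le m/(2\gamma)$. A class of VC dimension $v$ can be learned to error $\varepsilon$ with constant confidence from $O(v/\varepsilon)$ samples [Han16]. ∎

The second claim is the learning version of the familiar fact that a function with hardness $\varepsilon$ need not have a hardcore set of density much above $2\varepsilon$.

**Claim A.2 (Too little smoothness).** *Let $\varepsilon\le0.1$ and $\varepsilon\le K<1/2-\gamma$. For every $n$, some class has a $(0,\gamma,K/\varepsilon)$-weak learner with failure probability $0.01$, but cannot be learned to error $\varepsilon$ with probability $0.01$ from $n$ uniform examples.*

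*Proof.* Choose $K'$ with $K<K'<\min\{2K,1/2-\gamma\}$ such that $2\varepsilon K'/K$ is rational. Let $Y\subseteq\mathcal X$ have density $2\varepsilon K'/K$, and let $|\mathcal X|\to\infty$. Take the class of all functions that equal $-1$ outside $Y$.

Every $(K/\varepsilon)$-smooth distribution gives $Y$ mass at most $2K'$. Predict $-1$ outside $Y$, and guess independently at each point of $Y$. The error has mean at most $K'<\frac12-\gamma$ and variance $o(1)$, so this is a weak learner.

Against a uniformly random concept, however, any $n$-sample learner has error at least $\varepsilon K'/K-o(1)>\varepsilon$ with probability $1-o(1)$. ∎
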